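\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Gn}{\mathscr{G}(n,\{p_{uv}\})}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title{Total Variation Approximation for Joint Degree Counts\\ in an Inhomogeneous Random Graph Model}
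\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a random graph whose edges are independent, with arbitrary probabilities, and count the vertices of each of $p$ given degrees. We bound the total variation distance between these counts and a rounded multivariate normal vector. The bound has an absolute constant, uses only the marginal distributions of the degrees, and has optimal exponents. If the edge probabilities are at most $1/2$, and the degrees are at least $2$ and differ by at least $3$, it gives $C\sqrt{p/\lambda_*}$, where $\lambda_*$ is the smallest expected count. The proofs combine an entropy inequality with a conditioning construction. Finally, in a Chung--Lu graph with power-law exponent $\gamma>2$, we show that the threshold for approximating all counts up to degree $m$ jointly is $m=n^{1/(\gamma+1)}$.
\end{abstract}

\section{Introduction}

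A network model is often judged by comparing an observed degree histogram with the predicted one. The bars of the histogram are dependent, their number grows with the network, and the statistics computed from them need not be smooth. An approximation in total variation, with explicit dependence on the number of bars, deals with all three difficulties.

We work in the model $\Gn$ on $n$ vertices, in which the edges $uv$ are present independently with probabilities $p_{uv}\in[0,1]$. Write $D(v)$ for the degree of $v$, and put $q_{v,k}=\PP(D(v)=k)$ and $\mu_v=\E D(v)$. Let $W_k$ be the number of vertices of degree $k$, with mean $\lambda_k$. For a set $\cD$ of $p$ degrees, let $\W=(W_d,\,d\in\cD)$ have mean $\bm\lambda$ and covariance matrix $\Sigma$. With $[z]$ denoting $z$ rounded to the nearest point of $\Z^p$, we study
\[
\delta(\cD):=d_{TV}\big(\mathcal L(\W),\mathcal L([Z])\big),\qquad Z\sim N(\bm\lambda,\Sigma).
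\]
Note that $\delta(\cD)$ does not decrease when $\cD$ is enlarged.

Most earlier work concerns the Bernoulli graph with bounded mean degree. For a single count, \cite{bkr} give a normal approximation for smooth test functions, \cite{goldstein} gives a Berry--Esseen bound, and \cite{fang} proves $\delta(\{d\})=O(n^{-1/2})$ for fixed $d$. Joint counts are treated for smooth test functions in \cite{gr} and \cite{kt}. The degree sequence of the Bernoulli graph can also be compared with nearly independent binomial variables, see \cite{mw} and \cite{lw}. The degrees of selected vertices in random hypergraphs are studied in \cite{zxr}. General theorems on multivariate discrete normal approximation are given in \cite{blx} and \cite{bx}; in typical applications their errors are of order $n^{-1/2}\log n$.

Our starting point is the multivariate normal approximation of Lin and Reinert \cite{lr} for $\W$ in $\Gn$. It applies to test functions with three bounded derivatives and uses an approximate covariance matrix. Their bound contains the term $p^5\tau^3\sum_v\mu_v^3$, where $\tau\ge n^{-1/2}$, so it is not small once the mean degrees reach $n^{1/6}$. We are not aware of an earlier bound in total variation for joint degree counts in this model.

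In Section \ref{construction} we describe a way of revealing the graph which leaves independent binomial variables hidden in $\W$, and we state the bound that it yields. Section \ref{approximations} contains the main results. Theorem \ref{main} bounds $\delta(\cD)$ for all edge probabilities and all sets of degrees, with no penalty for large mean degrees. Its dependence on the dimension is $\sqrt p$, multiplied by a factor that reflects runs of neighbouring degrees in $\cD$. Proposition \ref{sharp} shows that neither factor can be improved in general. Theorem \ref{runs} removes the second factor for a class of models which includes Bernoulli and Chung--Lu graphs, and Theorem \ref{power} deduces the threshold for a power-law histogram.

Several of the ideas have precedents. Extracting a binomial component is a classical route to local limit theorems, see \cite{dm}. Bounding the distance to the normal distribution through the fluctuations of a conditional covariance matrix is the theme of \cite{emz}, which treats independent sums. The convexity argument which sums our errors is of the kind used for matrix Carleson embeddings, see \cite{ct}.

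All proofs are in Section \ref{proofs}. The letters $c,C$ denote positive constants, which are absolute unless stated otherwise.

\section{A Conditioning Construction for Vertex Degrees}\label{construction}

Let $\chi(k)\in\R^{\cD}$ be the $k$th unit vector if $k\in\cD$, and zero otherwise, so that $\W=\sum_v\chi(D(v))$. We identify $f\in\R^{\cD}$ with the function $f(k)=\langle f,\chi(k)\rangle$ on $\Z$, and write $\Delta f(k)=f(k+1)-f(k)$.

\begin{constr}\label{reveal}
Information is revealed in three stages.

\emph{Stage 1.} Take independent $\eta_e\in[0,1]$, one for each potential edge $e$, with finitely many values and mean $p_e$. Reveal them one at a time. As a function of $\eta$, choose disjoint \emph{pairs} $\{u,u'\}$ of vertices and an edge-disjoint family of \emph{cherries}. A cherry consists of two edges $uw,u'w$ such that $\{u,u'\}$ is a pair and $\eta_{uw}=\eta_{u'w}$. Its \emph{ends} are $u,u'$ and its \emph{centre} is $w$.

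\emph{Stage 2.} Given $\eta$, take independent Bernoulli variables $\zeta_e$ with means $\eta_e$. Form the graph from $\zeta$ by exchanging the two values on each cherry with probability $1/2$, independently. Reveal one at a time those $\zeta_e$ for which $e$ does not join the two vertices of a pair. The exchanges stay hidden.

\emph{Stage 3.} Call the pairs and the unpaired vertices \emph{blocks}. Partition the blocks into groups of one or two. For one group at a time reveal a label, which has finitely many values and is computed from the degrees in that group and from fresh randomness. The partition and the rules for the labels may depend on what was revealed in Stages 1 and 2.
\end{constr}

\begin{rem}
Given $\eta$, the edges of the graph are independent with probabilities $\eta_e$, so the graph has the distribution $\Gn$. An exchange does not alter the degree of the centre. Hence, after Stage 2, the degrees in different blocks are conditionally independent.
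\end{rem}

Fix $w_1,\dots,w_J\in\Z^{\cD}$ and $n_1,\dots,n_J\ge1$. We say that the construction \emph{succeeds} if, given everything revealed, $\W$ is distributed as
\[
z+\sum_jB_jw_j,\qquad z\in\Z^{\cD},\quad B_j\sim\Bin(N_j,\tfrac12)\text{ independent},\quad N_j\ge n_j.
\]
Let $\pi$ be the probability of failure, and put $\Gamma=\frac14\sum_jn_jw_jw_j^T$. The $w_j$ are called \emph{unimodular} if their matrix has rank $p$ and all its $p\times p$ minors are $0$ or $\pm1$. We write $\preceq$ for the positive semidefinite order.

\begin{thm}\label{general}
Let the $w_j$ be unimodular. Suppose that a positive definite matrix $\Gamma_0\preceq\Gamma$ and a number $0<\beta\le1$ satisfy
\begin{equation}\label{cond}
f(k)^2\le\beta f^T\Gamma_0f,\qquad
\big(\E\Delta^2f(D)\big)^2\le\frac{\beta f^T\Gamma_0f}{(1+\Var D)^{5/2}}
\end{equation}
for all $f\in\R^{\cD}$, all $k$, and all sums $D$ of independent Bernoulli variables. Then
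\[
\delta(\cD)^2\le C\Big\{\beta\tr\big[(\Gamma_0^{1/2}\Gamma^{-1}\Gamma_0^{1/2})^{1/3}\big]+\tr\Gamma^{-1}+\sum_j\frac1{n_j}+p\pi\Big\}.
\]
\end{thm}

\section{Approximations for Degree Counts}\label{approximations}

\subsection{Multivariate Normal Approximation in Total Variation}

Large variances alone do not make $\delta(\cD)$ small: if the possible edges form a matching, then $W_1$ is always even. We therefore use the quantities
\[
\omega_k=\sum_v\big\{q_{v,k+1}\PP(D(v)<k)+q_{v,k-1}\PP(D(v)>k)\big\},
\]
which measure how many degrees can fall on either side of $k$.

Split $\cD$ into \emph{runs} by cutting wherever two successive elements differ by at least $3$. If the run of $d$ has least element $a$ and greatest element $b$, put
\[
\ell(d)=b-a+1,\qquad
\omega(d)=\max\Big\{\min_{d<k\le b+1}\omega_k,\ \min_{a-1\le k<d}\omega_k\Big\}.
\]
Finally let $\ell=\max_{d\in\cD}\ell(d)$ and $\omega=\min_{d\in\cD}\omega(d)$. If all degrees in $\cD$ differ by at least $3$, then $\ell=1$ and $\omega(d)=\max\{\omega_{d-1},\omega_{d+1}\}$. In general $\ell<2p$.

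\begin{thm}\label{main}
There is an absolute constant $C$ such that, for all $n$, all $p_{uv}\in[0,1]$ and all sets $\cD$ of $p$ degrees,
\[
\delta(\cD)\le C\,\ell^{3/2}\sqrt{p/\omega}.
\]
\end{thm}

\begin{coro}\label{means}
Suppose that all $p_{uv}\le1/2$ and that $\min\cD\ge2$. Then, with $\lambda_*=\min_{d\in\cD}\lambda_d$,
\[
\delta(\cD)\le C^{\ell}\sqrt{p/\lambda_*}.
\]
\end{coro}

\begin{rem}
Under these two assumptions, a fixed number of counts is jointly normal in total variation as soon as their means diverge, however dense or heterogeneous the graph is. The regime discussed in \cite{lr} has $\cD$ fixed, $\mu_v\asymp1$ and small edge probabilities. There Poisson approximation gives $\omega\asymp n$, also when $\cD$ contains $0$ or $1$, so $\delta(\cD)=O(n^{-1/2})$.
\end{rem}

One might hope for the bound $C\sqrt{p/\omega}$ in all cases. This is false, and the exponents in Theorem \ref{main} are optimal.

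\begin{prop}\label{sharp}
\emph{(i)} For every $p$ and every sufficiently large integer $\omega$, there is an example with these parameters and $\ell=1$ in which $\delta(\cD)\ge c\min\{1,\sqrt{p/\omega}\}$.

\emph{(ii)} For all positive integers $p$ and $\omega$ there is an example with these parameters and $\ell=p$, such that $\delta(\cD)\to1$ whenever $p\to\infty$ and $p\le\omega=o(p^4)$.
\end{prop}

\begin{rem}
Optimality here refers to the worst case for given parameters. We do not claim that the bound has the right order in each individual model. Part (ii) uses the coordinatewise rounding in the definition of $\delta$, and other discretisations might allow a smaller power of $\ell$.
\end{rem}

For smooth test functions parity plays no role, and the same method needs only the covariance matrix.

\begin{prop}\label{smooth}
In any model $\Gn$, suppose that the least eigenvalue $\rho$ of $\Sigma$ is positive. Let $h\in C_b^2(\R^p)$, and let $Nh$ be its standard normal expectation. Then
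\[
\big|\E h(\Sigma^{-1/2}(\W-\bm\lambda))-Nh\big|\le C\sqrt{p/\rho}\,\Big(\|h\|_\infty+\Big\|\sum_i\partial_i^2h\Big\|_\infty\Big).
\]
\end{prop}

\subsection{Long Runs of Degrees}

The factor $\ell^{3/2}$ disappears when the degrees in $\cD$ are typical for many vertices and different vertices have comparable edge probabilities.

\begin{thm}\label{runs}
For each $\kappa\ge1$ there is a constant $C_\kappa$ with the following property. Let $\cD\subset[a,b]$, where $0\le a\le b$ are integers and $b\ge C_\kappa$, and let $N>0$. Suppose that
\begin{itemize}
\item[(A1)] $p_{uw}\le\min\{1/2,\mu_u/C_\kappa\}$ for all $u,w$, and $p_{uw}\le\kappa p_{u'w}$ for all distinct $u,u',w$ with $\mu_u\le2\mu_{u'}$;
\item[(A2)] for each integer $k\in[a,b]$, at least $N$ vertices satisfy $\mu_v\ge1/\kappa$ and $|\sqrt{\mu_v}-\sqrt k|\le\kappa$;
\item[(A3)] at least $N(\sqrt b-\sqrt a)$ vertices satisfy $\sqrt{\mu_v}\ge\sqrt b-\kappa$.
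\end{itemize}
Then $\delta(\cD)\le C_\kappa(p\sqrt b/N)^{1/2}$.
\end{thm}

\begin{rem}
Take the Bernoulli graph with edge probability $r\le1/2$ and mean degree $\mu\to\infty$, and let $\cD$ consist of all degrees within $K\sqrt\mu$ of $\mu$, for fixed $K$. The assumptions hold with $N\asymp n$, so $\delta(\cD)=O(\sqrt r)$. Thus the whole central part of the histogram is asymptotically normal in total variation whenever $r\to0$.
\end{rem}

\subsection{A Threshold for Power-law Degrees}

Consider the model of Chung and Lu \cite{cl} with
\[
p_{uv}=\min\{y_uy_v/n,\,1/2\},\qquad y_v=(n/v)^{1/(\gamma-1)},\qquad v=1,\dots,n,
\]
whose degrees follow a power law with a fixed exponent $\gamma>2$.

\begin{thm}\label{power}
In this model, for all $m\ge1$,
\[
\delta(\{0,\dots,m\})\le C_\gamma\sqrt{m^{\gamma+1}/n}.
\]
If $n\to\infty$ and $m^{\gamma+1}/n\to\infty$, then $\delta(\{0,\dots,m\})\to1$.
\end{thm}

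\begin{rem}
The expected counts are large up to degree $o(n^{1/\gamma})$. The joint approximation therefore fails well before individual counts become small.
\end{rem}

\section{Proofs}\label{proofs}

We use two standard facts. First, if $D$ is a sum of independent Bernoulli variables, its probability function $q$ is log-concave, and $|\E\exp(itD)|\le\exp(-ct^2\Var D)$ for $|t|\le 4\arctan1$. By Parseval's identity,
\begin{equation}\label{parseval}
\sum_k(\Delta^rq(k))^2\le C(1+\Var D)^{-r-1/2},\qquad r=1,2.
\end{equation}
Summation by parts then shows that \eqref{cond} holds for $\Gamma_0=\rho I$ and $\beta=C/\rho$, for any $\rho>0$.

Second, let $T=\sum_iT_i$, where the $T_i\in[0,1]$ are functions of independent variables and each variable enters at most two of them. The inequality of \cite{finner} gives $\E\exp(-T/2)\le\prod_i(\E\exp(-T_i))^{1/2}$. Hence, by convexity and Markov's inequality (see also \cite{glss}),
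\begin{equation}\label{tail}
\PP(T\le\E T/2)\le\exp(-\E T/16).
\end{equation}

The proof of Theorem \ref{general} rests on three lemmas. For a density $g$, let $\cN(g)$ be its relative entropy with respect to the normal density with the same mean and covariance. For positive definite $P$, let $\|H\|_P$ be the Hilbert--Schmidt norm of $P^{-1/2}HP^{-1/2}$. This norm decreases as $P$ increases.

\begin{lem}\label{entropy}
Let $g'$ be a random density with finitely many values, each a finite mixture of nondegenerate normal densities, and let $g=\E g'$. Let $A',A$ be their covariance matrices and $\xi$ the difference of their means. If $A,A'\succeq P$, then
\[
\cN(g)\le\E\cN(g')+\tfrac12\E\big\{\|A'-A\|_P^2+\|\xi\xi^T\|_P^2\big\}.
\]
\end{lem}

\begin{proof}
The density $g_s=(1-s)g+sg'$ has covariance
\[
A(s)=(1-s)A+sA'+s(1-s)\xi\xi^T\succeq P .
\]
Up to an additive constant, $\phi(s):=\cN(g_s)$ equals $\frac12\log\det A(s)+\int g_s\log g_s$. As $g'/g$ is bounded, $\phi$ is continuous on $[0,1]$ and smooth on $[0,1)$, with
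\[
\phi''(s)=\int\frac{(g'-g)^2}{g_s}-\xi^TA(s)^{-1}\xi-\tfrac12\|\dot A(s)\|^2_{A(s)}.
\]
The first term is at least the second by the Cram\'er--Rao inequality. Indeed, if $g_s$ has mean $m_s$, apply Cauchy--Schwarz to
\[
\xi^TA(s)^{-1}\xi=\int\xi^TA(s)^{-1}(z-m_s)\,(g'-g)(z)\,dz .
\]
Therefore $\phi''\ge-\|A'-A\|_P^2-\|\xi\xi^T\|_P^2$. Also
\[
\phi'(0)=\tfrac12\tr\big(A^{-1}(A'-A+\xi\xi^T)\big)+\int(g'-g)\log g
\]
has mean zero. Taylor's formula completes the proof.
\end{proof}

\begin{lem}\label{round}
Let $L$ be the matrix with unimodular columns $w_j$. Let $B$ have independent $\Bin(N_j,\frac12)$ coordinates, $N_j\ge1$, and let $G$ be normal with the same mean and covariance as $B$. With $A=\Cov(LB)$,
\[
d_{TV}(LB,[LG])^2\le C\Big(\tr A^{-1}+\sum_j1/N_j\Big).
\]
\end{lem}

\begin{proof}
Let $U$ be uniform on $[-\frac12,\frac12]^J$ and independent of $B$. By Stirling's formula, at $s$ standard deviations from the mean, $|s|\le N_j^{1/8}$, the densities of $B_j+U_j$ and $G_j$ have ratio $1+O((1+s^4)N_j^{-1/2})$. The remaining masses are $O(1/N_j)$. So the squared Hellinger distance is $O(1/N_j)$, and by its subadditivity over products,
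\[
\varepsilon:=d_{TV}(B+U,G)\le C\Big(\sum_j1/N_j\Big)^{1/2}.
\]
In particular $[LG]$ is within $\varepsilon$ of $LB+[LU]$.

For $z\in\Z^p$, the minimum of $4\sum_jy_j^2/N_j$ over real solutions of $Ly=z$ is $z^TA^{-1}z$. Let $y$ attain it. By unimodularity, any vertex $y'$ of the polytope $\{y':Ly'=z,\ \lfloor y_j\rfloor\le y_j'\le\lceil y_j\rceil\}$ is integral. Hence
\[
d_{TV}(LB+z,LB)\le2\varepsilon+d_{TV}(G+y',G)\le C\Big(z^TA^{-1}z+\sum_j1/N_j\Big)^{1/2}.
\]
Now average over $z=[LU]$. We have $(LU)^TA^{-1}LU\le\sum_j1/N_j$. Since the $w_j$ include a basis of $\Z^p$, the vector $[LU]-LU$ is uniform on the centred unit cube. Thus $\E z^TA^{-1}z\le2\sum_j1/N_j+\frac16\tr A^{-1}$.
\end{proof}

For the third lemma, let $E$ be a finite set, numbered $1,2,\dots$. Identify a function $F$ on $\{0,1\}^E$ with its multilinear extension, so that $F(x)$ is its mean under the product measure with parameters $x\in[0,1]^E$. Write $\partial_e=\partial/\partial x_e$ and $\theta_e=x_e(1-x_e)$. The Hoeffding decomposition reads
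\begin{equation}\label{hoeffding}
\Cov_x(F,F')=\sum_{\emptyset\ne A\subset E}\Big(\prod_{e\in A}\theta_e\Big)\,\partial_AF\,\partial_AF',\qquad\partial_A=\prod_{e\in A}\partial_e .
\end{equation}
Fix $x^0$, and let $x^\infty\in[0,1]^E$ have independent coordinates with means $x^0_e$ and variances $s_e$. Let $x^t$ agree with $x^\infty$ in the first $t$ coordinates and with $x^0$ in the others. For functions $\Phi_t$ of $x$ put
\[
\cI(\Phi_t)=\sum_{t\in E}s_t\,\E\Phi_t(x^{t-1}).
\]

\begin{lem}\label{sums}
Let $E_v\subset E$ be sets such that each $e$ lies in at most three of them, and put $S_v=1+\sum_{e\in E_v}\theta_e$. If $F$ is real and has variance $\sigma^2$ under $x^0$, then
\begin{gather}
\cI\big((\partial_tF)^2\big)\le\sigma^2,\label{sa}\\
\cI\Big(\sum_e\theta_e(\partial_t\partial_eF)^2\Big)\le\sigma^2,\label{sb}\\
\cI\Big(\sum_{v:\,t\in E_v}S_v^{-7/6}\sum_{e\in E_v}\theta_e(\partial_eF)^2\Big)\le18\sigma^2.\label{sc}
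\end{gather}
\end{lem}

\begin{proof}
Put $g_e(t)=\E(\partial_eF(x^t))^2$, $r_e=\E\theta_e(x^\infty)$ and $\gamma_e=s_eg_e(e)+r_eg_e(\infty)$. By orthogonality of martingale increments, $\sum_es_eg_e(e)=\Var F(x^\infty)$. By \eqref{hoeffding}, $\sum_er_eg_e(\infty)\le\E\Var_{x^\infty}F$. Thus $\sum_e\gamma_e\le\sigma^2$, which gives \eqref{sa}.

At $x^{t-1}$ the variable $\theta_e$ has mean $r_e+s_e\mathbf 1(t\le e)$, and it is independent of $\partial_eF$ and $\partial_t\partial_eF$. Moreover $s_t\E(\partial_t\partial_eF(x^{t-1}))^2=g_e(t)-g_e(t-1)$. So each $e$ contributes at most $\gamma_e$ to \eqref{sb}.

Similarly $\E[\theta_e(\partial_eF)^2]\le\gamma_e$ at every $x^{t-1}$. Finally $S_v(x^{t-1})$ is at least the deterministic number $S_{v,t}=1+\sum_{e\in E_v,\,e\ge t}s_e$, and $\sum_{t\in E_v}s_tS_{v,t}^{-7/6}\le\int_1^\infty u^{-7/6}du=6$. This gives \eqref{sc}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{general}}]
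\emph{Step 1: reduction to an entropy bound.} Let $\cF_0\subset\dots\subset\cF_T$ be the finite $\sigma$-fields of the construction, with empty steps added so that each stage has fixed length. Let $M_t$ and $\Sigma_t$ be the conditional mean and covariance of $\W$, and $\pi_t$ the conditional probability of failure. Put $\xi_t=M_t-M_{t-1}$. Given $\cF_T$, let $X$ be normal with mean $M_T$ and covariance $\Sigma_T+\pi_T\Gamma$. We shall prove that
\begin{equation}\label{claim}
\cN(X)\le C\beta\tr\big[(\Gamma_0^{1/2}\Gamma^{-1}\Gamma_0^{1/2})^{1/3}\big]+Cp\,\pi(1-\pi).
\end{equation}
The only property of success used for \eqref{claim} is that it implies $\Sigma_T\succeq\Gamma$.

The theorem follows from \eqref{claim}. We may assume $\pi\le1/2$, so that $\Sigma\succeq\Gamma/2$. Pinsker's inequality bounds the distance from $X$ to $N(\bm\lambda,\Sigma+\pi\Gamma)$, and the latter is within $C\sqrt p\,\pi$ of $N(\bm\lambda,\Sigma)$. By Lemma \ref{round}, applied conditionally on $\cF_T$,
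\[
d_{TV}(\W,[X])\le\pi+C\Big(\tr\Gamma^{-1}+\sum_j1/n_j\Big)^{1/2}.
\]

To prove \eqref{claim}, multiply all vectors by $\Gamma_0^{-1/2}$, which leaves $\cN$ unchanged. Then $\Gamma\succeq\Gamma_0=I$, and \eqref{cond} becomes
\begin{equation}\label{cond2}
|\chi(k)|^2\le\beta,\qquad|\E\Delta^2\chi(D)|^2\le\beta(1+\Var D)^{-5/2}.
\end{equation}
The conditional covariance of $X$ given $\cF_t$ is $A_t=\Sigma_t+\pi_t\Gamma$, and $A_t\succeq\E(A_T|\cF_t)\succeq\Gamma$. The conditional laws of the degree sequence given $\cF_{t-1}$ and given $\cF_t$ can be coupled so that at most four degrees differ. Hence $|\xi_t|^2\le C\beta$ and $\Sigma_{t-1}\preceq2\Sigma_t+CI$, and so
\begin{equation}\label{lower}
A_{t-1},\,A_t\succeq c(\Gamma+\Sigma_{t-1}).
\end{equation}

\emph{Step 2: the increments of $\Sigma_t$ in Stages 1 and 2.} Each of these stages, conditionally on what precedes it, has the form considered in Lemma \ref{sums}. Here $E$ is the set of edges treated in the stage, and we identify a time with the edge treated then. In Stage 1 the underlying Bernoulli variables are the edge indicators and $x^\infty=\eta$; we regard each vertex as a block, with no cherries. In Stage 2 they are the $\zeta_e$, and $x^\infty=\zeta$.

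Let $X_v(x)$ be the conditional mean of $\chi(D(v))$ when the parameters are $x$. It depends only on the set $E_v$ of those edges of $E$ which contain $v$ or belong to a cherry with end $v$. Each edge lies in at most three sets $E_v$. The degree $D(v)$ is a sum of independent Bernoulli variables. Each cherry $\{e,e'\}$ with end $v$ gives one with mean $(x_e+x_{e'})/2$, each other $e\in E_v$ gives one with mean $x_e$, and the edge within the pair of $v$, if any, gives one with constant mean. Consequently $\partial_t\partial_eX_v$ is a multiple, by a number in $[0,1]$, of $\E\Delta^2\chi(D')$, where $D'$ omits two summands. Concavity of $x(1-x)$ gives $1+\Var D'\ge S_v/2$, so by \eqref{cond2}
\begin{equation}\label{second}
|\partial_t\partial_eX_v|^2\le C\beta S_v^{-5/2}.
\end{equation}

For a block $\fb$, put $X_\fb=\sum_{v\in\fb}X_v$. Let $G_\fb$ be the covariance matrix of $\sum_{v\in\fb}\chi(D(v))$ given all the underlying Bernoulli variables, extended multilinearly; in Stage 1 it is zero. Both $X_\fb$ and $G_\fb$ depend only on edges meeting $\fb$, and $|X_\fb|^2\le4\beta$, $G_\fb\preceq4\beta I$. Put $Y=\sum_vX_v$, $Y_e=\partial_eY$ and $Y_{te}=\partial_t\partial_eY$. Then $|Y_e|^2\le C\beta$.

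If $u,v$ lie in different blocks, $E_u\cap E_v$ is either $\{uv\}$ or the cherry containing $uv$. In the second case one of $u,v$ is an end, and its mixed derivative in the two edges of the cherry vanishes. So only sets $A$ of size one contribute to \eqref{hoeffding} for $X_u$ and $X_v$. The conditional covariance of $\W$ is therefore
\begin{equation}\label{decomp}
\Sigma(x)=\sum_\fb(G_\fb+R_\fb)+\sum_e\theta_eY_eY_e^T,
\end{equation}
where $R_\fb=\Cov_xX_\fb-\sum_e\theta_e\,\partial_eX_\fb\,\partial_eX_\fb^T\succeq0$. As a function of $x_t$, $\Sigma(x)$ is quadratic with leading coefficient $-Y_tY_t^T$. With $\epsilon_t=x_t^\infty-x_t^0$ we obtain
\begin{equation}\label{incr}
\Sigma_t-\Sigma_{t-1}=H_t+\epsilon_t(K_t+K_t^T),
\end{equation}
where, evaluating at $x^{t-1}$,
\[
H_t=\epsilon_t\sum_\fb\partial_t(G_\fb+R_\fb)+\epsilon_t(1-2x_t-\epsilon_t)Y_tY_t^T,\qquad K_t=\sum_e\theta_eY_{te}Y_e^T.
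\]
At most two blocks contribute to $H_t$. Define
\[
Q_t=\xi_t\xi_t^T+\frac{H_t^2}{\beta}+\epsilon_t^2\Big\{\sum_e\theta_eY_{te}Y_{te}^T+\sum_{v:\,t\in E_v}S_v^{-7/6}\sum_{e\in E_v}\theta_eY_eY_e^T\Big\}.
\]
In Stage 3 put $H_t=\Sigma_t-\Sigma_{t-1}$ and $Q_t=\xi_t\xi_t^T+H_t^2/\beta$.

\emph{Step 3: the remaining sum of the $Q_t$.} We claim that
\begin{equation}\label{carleson}
\E\Big(\sum_{s>t}Q_s\,\Big|\,\cF_t\Big)\preceq C\Sigma_t .
\end{equation}
As $\Sigma_t$ is a supermartingale, it suffices to sum over the rest of one stage. The terms $\xi_s\xi_s^T$ contribute at most $\Sigma_t$.

In Stage 3, $\Sigma_t$ is the sum of the covariance matrices of the groups. A step changes one of these from $G$ to $G'$, where $G,G'\preceq16\beta I$ and $\E G'\preceq G$. Thus $\E(G'-G)^2\preceq64\beta G$, as required.

In Stages 1 and 2 we may take the current parameters as $x^0$, putting $s_e=0$ for the edges already treated. Fix a vector $f$. The terms in braces in $Q_t$ are handled by \eqref{sb} and \eqref{sc} applied to $\langle f,Y\rangle$. The last term of $H_t$ is handled by \eqref{sa} and $|Y_t|^2\le C\beta$. Applying \eqref{sa} to each coordinate of $G_\fb f$ gives $\cI(|\partial_tG_\fb f|^2)\le4\beta f^TG_\fb(x^0)f$. By \eqref{decomp}, it remains to prove
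\begin{equation}\label{Rb}
\cI(|\partial_tR_\fb f|^2)\le C\beta\sigma^2,\qquad\sigma^2:=f^TR_\fb(x^0)f.
\end{equation}

Let $F$ be $\langle f,X_\fb\rangle$ minus its first order Taylor polynomial at $x^0$. Under $x^0$ it has mean zero and variance $\sigma^2$. Let $\Psi$ be the multilinear extension of the product $FX_\fb$. By \eqref{hoeffding}, affine functions do not contribute to $R_\fb f$, so $R_\fb f=\Psi-FX_\fb-\sum_e\theta_e\,\partial_eF\,\partial_eX_\fb$. Hence
\begin{align*}
\partial_tR_\fb f={}&\partial_t\Psi-\partial_tF\,\{X_\fb+(1-2x_t)\partial_tX_\fb\}-F\,\partial_tX_\fb\\
&-\sum_e\theta_e\,\partial_t\partial_eF\,\partial_eX_\fb-\sum_e\theta_e\,\partial_eF\,\partial_t\partial_eX_\fb .
\end{align*}
Each of these five terms satisfies $\cI(|\cdot|^2)\le C\beta\sigma^2$.
\begin{itemize}
\item For the first two, use \eqref{sa} and $|X_\fb|^2\le4\beta$.
\item The third gives $\E\sum_tF(x^{t-1})^2|X_\fb(x^t)-X_\fb(x^{t-1})|^2$. Replace $F^2$ by its running maximum and sum by parts. At any time, the remaining squared increments of $X_\fb$ have conditional mean sum at most $4\beta$. So the expression is at most $4\beta\,\E\max_tF(x^t)^2\le16\beta\sigma^2$, by Doob's inequality.
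\item For the fourth, use Cauchy--Schwarz, $\sum_e\theta_e|\partial_eX_\fb|^2\le4\beta$ and \eqref{sb}.
\item By \eqref{second} and Cauchy--Schwarz, the squared norm of the fifth is at most $C\beta\sum_{v:\,t\in E_v}S_v^{-3/2}\sum_{e\in E_v}\theta_e(\partial_eF)^2$. Now use \eqref{sc}.
\end{itemize}
This proves \eqref{Rb} and \eqref{carleson}.

\emph{Step 4: summing the errors.} Put $P_t=\Gamma+\E(\sum_{s\ge t}Q_s|\cF_{t-1})\succeq I$, so that $P_{T+1}=\Gamma$ and $\E(P_{t+1}+Q_t|\cF_{t-1})=P_t$. The function $P\mapsto\tr P^{-1/3}$ is convex, with gradient $-\frac13P^{-4/3}$. Therefore
\[
\E\tr P_{t+1}^{-1/3}\ge\E\tr P_t^{-1/3}+\tfrac13\E\tr(P_t^{-4/3}Q_t),
\]
and summation gives
\begin{equation}\label{telescope}
\sum_t\E\tr(P_t^{-4/3}Q_t)\le3\tr\Gamma^{-1/3}.
\end{equation}
Next we show that, with $P=P_t$,
\begin{equation}\label{pointwise}
\|\Sigma_t-\Sigma_{t-1}\|_P^2+\|\xi_t\xi_t^T\|_P^2\le C\beta\tr(P^{-4/3}Q_t).
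\end{equation}
For symmetric $H$ we have $\|H\|_P^2\le\tr(P^{-2}H^2)\le\tr(P^{-4/3}H^2)$. This deals with $H_t$ and $\xi_t\xi_t^T$, and leaves the term $K_t$ in \eqref{incr}.

Put $\psi(y)=y^TP^{-1}y$ and $\tilde\psi(y)=y^TP^{-4/3}y$. For all vectors $y,z$ and all $S>0$,
\begin{equation}\label{young}
\psi(y)\psi(z)\le S^{-1}|z|^2\tilde\psi(y)+S^{1/3}|y|^2\tilde\psi(z).
\end{equation}
By homogeneity it suffices to check unit vectors, for which $\psi\le1$ and, by Jensen's inequality, $\psi^{4/3}\le\tilde\psi$. If $\psi(z)\le\psi(y)/S$, the first term suffices. Otherwise $\psi(y)\le\psi(y)^{1/3}\le(S\psi(z))^{1/3}$, and the second term suffices.

Assign each $e$ with $Y_{te}\ne0$ to a vertex $v$ which minimises $S_v$ subject to $t,e\in E_v$. There are at most three classes $E_v'$, and $|Y_{te}|^2\le C\beta S_v^{-5/2}$ on $E_v'$ by \eqref{second}. Cauchy--Schwarz and \eqref{young} with $S=S_v$ give
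\begin{align*}
\|K_t\|_P^2&\le3\sum_v\sum_{e,e'\in E_v'}\theta_e\theta_{e'}\psi(Y_{te})\psi(Y_{e'})\\
&\le C\beta\sum_v\sum_{e\in E_v'}\theta_e\big\{\tilde\psi(Y_{te})+S_v^{-7/6}\tilde\psi(Y_e)\big\}.
\end{align*}
This proves \eqref{pointwise}.

By \eqref{lower} and \eqref{carleson}, $A_{t-1},A_t\succeq cP_t$. Apply Lemma \ref{entropy} at each step to the conditional densities of $X$, the last of which is normal. Since $\|\Gamma\|_{P_t}^2\le p$, we find
\[
\cN(X)\le C\sum_t\E\big\{\beta\tr(P_t^{-4/3}Q_t)+p(\pi_t-\pi_{t-1})^2\big\}.
\]
Together with \eqref{telescope}, this is \eqref{claim}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We may assume that $\omega\ge C_0p\ell^3$ for a large constant $C_0$. Put $w_k=\chi(k+1)-2\chi(k)+\chi(k-1)$.

\emph{A lattice basis.} Consider a run with extreme elements $a,b$. Its elements $d$ with $\min_{d<k\le b+1}\omega_k\ge\omega$ form a final segment, starting at some $d''$. The others form an initial segment, ending at some $d'$, and $\omega_k\ge\omega$ for $a-1\le k<d'$. Either segment may be empty. Enlarge the run to $[a,d']\cup[d'',b]$. Doing this for all runs does not decrease $\delta$ and leaves at most $2p$ degrees; from now on $\chi$ refers to the enlarged set.

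Let $\mathcal K$ be the union of the integer intervals $[a-1,d'-1]$ and $[d''+1,b+1]$ belonging to the nonempty segments. Then $|\mathcal K|=|\cD|$, and $\omega_k\ge\omega$ on $\mathcal K$. As $\chi(b+1)=\chi(b+2)=0$,
\[
\chi(d)=\sum_{k=d+1}^{b+1}(k-d)w_k,\qquad d''\le d\le b,
\]
and symmetrically on $[a,d']$. So $(w_k)_{k\in\mathcal K}$ is a basis of $\Z^{\cD}$. The inverse of its matrix is block diagonal. Each block is the square of a triangular matrix of ones, of some size $L\le\ell$. That triangular matrix has $j$th largest singular value at most $CL/j$, so for its square the bound is $C(L/j)^2$.

Take $n_k=\omega/800$. The eigenvalues of $\Gamma^{-1}$ in a block are then at most $C(L/j)^4/\omega$, $1\le j\le L$. By \eqref{parseval} we may use $\Gamma_0=c\omega\ell^{-4}I$ and $\beta=C\ell^4/\omega\le1$. The first trace in Theorem \ref{general} is at most
\[
C\sum_{\text{blocks}}\sum_j\Big(\frac L{j\ell}\Big)^{4/3}\le C\sum_{\text{blocks}}\frac L\ell\le\frac{Cp}\ell .
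\]
Also $\tr\Gamma^{-1}\le Cp\ell^3/\omega$ and $\sum_k1/n_k\le Cp/\omega$. It remains to arrange that $\pi\le\exp(-c\omega)$.

\emph{Stage 1.} Let $\eta_e$ be the average of two independent Bernoulli variables with mean $p_e$, and let $D(v),D'(v)$ be the degrees in the two corresponding graphs. Given $\eta$, each graph has independent edges with probabilities $\eta_e\in\{0,\frac12,1\}$. So the conditional law of $D(v)$ is symmetric and unimodal about $(D(v)+D'(v))/2$. Put
\[
m_{v,k}=\min\{\PP(D(v)=k-1|\eta),\ \PP(D(v)=k+1|\eta)\}.
\]
When $D(v)+D'(v)\le2k$, the minimum is the second probability. Hence $\E m_{v,k}\ge q_{v,k+1}\PP(D(v)<k)$. Together with the symmetric inequality, this gives $\sum_v\E m_{v,k}\ge\omega_k/2$. By \eqref{tail}, outside an event of probability $2p\exp(-c\omega)$, we have $\sum_vm_{v,k}\ge\omega/4$ for all $k\in\mathcal K$. Fix such an $\eta$.

Call $e$ \emph{fair} if $\eta_e=\frac12$. Vertices on no fair edge have $m_{v,k}=0$. A minimal set of fair edges covering the other vertices is a union of disjoint stars. Split the vertex set of each star into sets of size two or three, and choose a uniformly random ordered pair $(u,u')$ in each set, independently. By \eqref{tail}, some choice satisfies
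\[
\sum_{(u,u')}m_{u,k}\ge\omega/24\qquad\text{for all }k\in\mathcal K.
\]
Use these pairs. If $uu'$ is fair, put $e=e'=uu'$. Otherwise $u$ and $u'$ are leaves of a star with some centre $w$; put $e=uw$, $e'=u'w$, and make $\{e,e'\}$ a cherry.

\emph{Stage 2.} A pair of the first kind is always called \emph{active}, and one of the second kind is active if $\zeta_e\ne\zeta_{e'}$. Let $\alpha$ be the degree of $u$ without $e$, and $\alpha'$ the degree of $u'$ without $e'$. These are known after Stage 2. An active pair then contributes to $\W$ a known vector plus
\[
\varepsilon\,(\Delta\chi(\alpha)+z),\qquad z=\pm\Delta\chi(\alpha'),
\]
where $\varepsilon\sim\Bin(1,\frac12)$ is the indicator of $e$ and the sign depends on the kind of pair. The vector $z$ lies in a fixed set $\mathcal Z$ with at most $9p$ elements. All other contributions are known.

Let $N(k,z)$ count the active pairs with $\alpha=k$ and the given $z$. For $k\in\mathcal K$,
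\begin{equation}\label{match}
\sum_z\min\{N(k-1,z),N(k,z)\}=\min_{A\subset\mathcal Z}\Big\{\sum_{z\in A}N(k-1,z)+\sum_{z\notin A}N(k,z)\Big\}.
\end{equation}
Given $\eta$, the activity of a pair, $\alpha$ and $\alpha'$ are independent, and the pair is active with probability at least $\frac12$. Since $D(u)$ is $\alpha$ plus an independent Bernoulli variable, $\alpha$ has an atom of mass at least $m_{u,k}$ in each of $\{k-2,k-1\}$ and $\{k,k+1\}$. By unimodality, both $k-1$ and $k$ have at least this mass. So the expression in braces has mean at least $\omega/48$. It is a sum of indicators, one for each pair, and each edge of the graph affects at most two of them. By \eqref{tail}, outside an event of probability $2p\,2^{9p}\exp(-c\omega)$, the quantity \eqref{match} is at least $\omega/96$ for every $k\in\mathcal K$.

\emph{Stage 3.} For each $k\in\mathcal K$ and $z$, form $\lfloor\frac12\min\{N(k-1,z),N(k,z)\}\rfloor$ groups, each with one active pair of type $(k-1,z)$ and one of type $(k,z)$. The factor $\frac12$ allows all groups to be disjoint. Each $k$ receives at least $\omega/192-9p\ge\omega/200$ groups. The label of such a group is the sum of its two variables $\varepsilon$. For all other blocks reveal the degrees.

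With probability $\frac12$ the label is $1$. In that case the group contributes a known vector plus a $\Bin(1,\frac12)$ multiple of $\Delta\chi(k)-\Delta\chi(k-1)=w_k$. Otherwise its contribution is known. By \eqref{tail}, each $k$ retains at least $\omega/800$ such variables, outside an event of probability $2p\exp(-c\omega)$. For large $C_0$, the three exceptional probabilities add up to at most $\exp(-c\omega)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{means}}]
A sum of independent Bernoulli variables with means at most $\frac12$ is odd with probability at most $\frac12$. Conditioning on the position of the $(k-1)$th success shows that $q_{v,k}\le\frac12$ for $k\ge1$. Therefore $\omega_k\ge\frac12\sum_v\min\{q_{v,k-1},q_{v,k+1}\}$.

The $q_{v,k}$ are proportional to the elementary symmetric functions of the odds $p_{uv}/(1-p_{uv})\le1$. If these odds have sum $R_v$, it follows that
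\[
(R_v-k)q_{v,k}\le(k+1)q_{v,k+1}\le R_vq_{v,k}.
\]
Let $d$ lie in a run with extremes $2\le a\le b$. If $R_v\ge4b$, then $q_{v,j}\ge q_{v,d}$ for $d\le j\le b+2$. If $R_v<4b$, then for $a-2\le j\le d$,
\[
q_{v,j}\ge q_{v,d}\prod_{i=a-1}^b\frac i{4b}\ge12^{-\ell-1}q_{v,d},
\]
because $b(b-1)\cdots(b-L+1)/b^L\ge L!/L^L\ge3^{-L}$. One of these two classes of vertices accounts for at least half of $\lambda_d$. Hence $\omega(d)\ge c^\ell\lambda_d$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{sharp}}]
Both examples contain a deterministic clique, so large that its degrees exceed all those under consideration. Deterministic edges to the clique shift the degree of any other vertex as desired.

(i) Let $\cD=\{3,6,\dots,3p\}$ and $N=8\omega$. For each $d\in\cD$ take $N$ vertices, each with $d$ deterministic edges and two edges of probability $\frac12$ to the clique. Then $\omega(d)=\omega$, and the $W_d$ are independent $\Bin(N,\frac14)$. Let $g(x)=\sin((x-N/4)/\sqrt N)$. The third cumulant is nonzero, so expanding the characteristic function shows that $\nu=\E g(W_d)$ satisfies $|\nu|\ge c/\sqrt N$ for large $N$. By symmetry $\E g([Z]_d)=0$. With $s=\min\{p^{-1/2},(p|\nu|)^{-1}\}$, the function $\prod_d(1+isg(x_d))$ has modulus at most $2$. Its means under the two laws are $(1+is\nu)^p$ and $1$. Their imaginary parts differ by at least $cps|\nu|$, which gives the bound.

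(ii) Let $\cD=\{2,\dots,p+1\}$. For each $1\le k\le p+2$ take $2\omega$ disjoint $4$-cycles with edge probabilities $\frac12$. Shift two opposite vertices of each cycle to have mean degree $k$, and the other two to have mean degree $p+3-k$. Then $\omega_k=\omega$ for $1\le k\le p+2$. The function
\[
f(k)=\Big(1-\Big(\frac{2k-p-3}{p+1}\Big)^2\Big)_+^2
\]
vanishes at the integers outside $\cD$. It satisfies $|f|^2\asymp p$, $|f''|\le C/p^2$ and $f'(k)=-f'(p+3-k)$. In the Taylor expansion of $\sum_vf(D(v))$ over one cycle, the linear terms therefore cancel. Hence $f^T\Sigma f\le C\omega p^{-3}=o(|f|^2)$. Both $\langle f,\W-\bm\lambda\rangle/|f|$ and $\langle f,Z-\bm\lambda\rangle/|f|$ thus tend to zero in probability.

On the other hand, the terms $R_\fb$ in \eqref{decomp} give $\Sigma\succeq\frac\omega2\sum_kw_kw_k^T$, and these $w_k$ include a basis of $\Z^p$. So the nonconstant Fourier coefficients of $Z$ modulo $\Z^p$ have absolute sum at most $(\sum_{j\in\Z}\exp(-c\omega j^2))^p-1=o(1)$. Thus $[Z]-Z$ is within $o(1)$ of the uniform distribution on the centred unit cube. By Lindeberg's theorem, $\langle f,[Z]-\bm\lambda\rangle/|f|$ converges to $N(0,\frac1{12})$. Hence $\delta(\cD)\to1$.
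\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{smooth}}]
Reveal the whole graph in Stage 1 and declare every outcome a failure. Apply \eqref{claim} with $\Gamma=s\Sigma$, $\Gamma_0=s\rho I$ and $\beta=C/(s\rho)$. After adding independent $N(0,sI)$ noise to $\Sigma^{-1/2}(\W-\bm\lambda)$ and to a standard normal vector, their total variation distance is therefore at most $C\sqrt{p/(s\rho)}$; when $\beta>1$ this is trivial. If $T_s$ denotes convolution with $N(0,sI)$, then $h=T_1h-\frac12\int_0^1T_s(\sum_i\partial_i^2h)\,ds$. Integrating the bound gives the result.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{runs}}]
Here constants depend on $\kappa$, and $C_\kappa$ is chosen last. We may assume that $N/(p\sqrt b)$ is large. Let $I_j=\Z\cap[j^2,(j+1)^2)$. For $\max\{\lfloor\sqrt a\rfloor-1,0\}\le j\le\lfloor\sqrt b\rfloor$, take an expander $\mathcal H_j$ on $I_j\cup I_{j+1}$, see \cite{hlw}. That is, $\mathcal H_j$ has bounded degrees, and for all $f$
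\begin{equation}\label{expander}
\sum_{kk'\in\mathcal H_j}(f(k)-f(k'))^2\ge c\min_y\sum_{k\in I_j\cup I_{j+1}}(f(k)-y)^2.
\end{equation}
As vectors $w$ we use the nonzero $\chi(k)-\chi(k')$ with $kk'\in\mathcal H_j$, each with required number $cN/(j+1)$. There are at most $Cp$ of them. Their matrix is a submatrix of the incidence matrix of a directed graph, so its minors are $0$ or $\pm1$. Full rank follows from the next estimate.

\emph{Condition \eqref{cond} holds with $\Gamma_0=\Gamma$ and $\beta=C\sqrt b/N$.} Let $f^T\Gamma f\le1$, and let $\bar f_j$ be the average of $f$ on $I_j$. By \eqref{expander},
\[
\sum_{j\ge0}(\bar f_{j+1}-\bar f_j)^2\le\frac CN,\qquad\sum_{j\ge0}\sum_{k\in I_j}(f(k)-\bar f_j)^2\le\frac{C\sqrt b}N .
\]
Let $g$ interpolate linearly between the values $g(j^2)=\bar f_j$, which vanish for $j>\sqrt b$. Then
\[
\max_{k\ge0}g(k)^2+\sum_{k\ge0}(f(k)-g(k))^2+\sum_{k\ge0}(k+1)(\Delta g(k))^2\le C\sqrt b/N .
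\]
This gives the first part of \eqref{cond}. By \eqref{parseval} it also gives the required bound for $\E\Delta^2(f-g)(D)$. If $D$ has probability function $q$ and variance $\sigma^2$, then
\[
\big(\E\Delta^2g(D)\big)^2\le\frac{C\sqrt b}N\sum_{k\ge0}\frac{(q(k)-q(k-1))^2}{k+1}\le\frac{C\sqrt b}N(1+\sigma^2)^{-5/2}.
\]
Here we used \eqref{parseval} for $k\ge\sigma^2/2$, and $\PP(D<\sigma^2/2)\le\exp(-\sigma^2/8)$ for the other $k$.

In particular $\tr\Gamma^{-1}\le p\beta$. By Theorem \ref{general}, it now suffices to achieve $\pi\le Cp\exp(-cN/\sqrt b)$.

\emph{Stages 1 and 2.} By (A2) and (A3) we can choose greedily, for each $j$, at least $cN$ pairs $(u,u')$ of \emph{type} $j$, all disjoint, with
\[
\mu_u\ge1/\kappa,\qquad|\sqrt{\mu_u}-j|\le\kappa+2,\qquad\sqrt{\mu_{u'}}\ge\sqrt b-\kappa .
\]
As $b$ is large, $\mu_u\le2\mu_{u'}$. Hence $r_w:=\min\{p_{uw},p_{u'w}\}\ge p_{uw}/\kappa$.

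For every two pairs, toss a fair coin to decide which of them may use the vertices of the other as centres. Unpaired vertices may be used by all pairs. We bound the failure probability averaged over these tosses; some fixed outcome then does at least as well. If $(u,u')$ may use $w$, let $\eta_{uw}$ and $\eta_{u'w}$ take values in $\{r_w,1\}$, and form the cherry if both equal $r_w$. For the other edges let $\eta_e=p_e$. The cherry is formed and has two different values of $\zeta$ with probability at least $r_w/2$.

Let $L$ count such cherries for the pair. Let $\alpha$ count the other edges present at $u$, apart from $uu'$. Let $\alpha^*$ count all edges present between the pair and the other vertices. These three numbers are known after Stage 2, and then
\[
D(u)=\alpha+B+\zeta_{uu'},\qquad D(u')=\alpha^*-\alpha-B+\zeta_{uu'},\qquad B\sim\Bin(L,\tfrac12).
\]
Call the pair \emph{good} if $\alpha^*>b+(j+2)^2$ and if $\alpha+B$ takes each value in $I_j\cup I_{j+1}$ with conditional probability at least $c/(j+1)$.

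We claim that each pair is good with probability at least $c$. The sum of $p_{uw}$ over usable $w$ is at most $\mu_u$ and has mean at least $\mu_u/3$. So it is at least $\mu_u/4$ with probability at least $1/9$. Condition on such tosses; then $c\mu_u\le\E L\le2\mu_u$.

Suppose first that $j$ exceeds a large constant. The variable $\alpha^*$ has mean at least $b+(j+2)^2-C\sqrt b$ and variance at least $b/4$. By the Berry--Esseen theorem it is large enough with probability at least some $c_1>0$. The variable $\alpha+L/2$ has mean $\mu_u-p_{uu'}$ and variance at most $\mu_u$. By Chebyshev's inequality, with probability at least $1-c_1/2$ we have $L\asymp j^2$ and $|\alpha+L/2-j^2|\le Cj$. Stirling's formula then gives the second requirement.

Suppose next that $j$ is bounded, so that $\mu_u\asymp1$. Independently, each $w$ contributes to $L$, to $\alpha$ or to neither, and it contributes with probability at most $3p_{uw}\le C/C_\kappa$. By Poisson approximation, the event $\{\alpha=0,\ L=(j+2)^2\}$ has probability at least $c$. This event implies the second requirement. Given the event and the set of contributing $w$, the variable $\alpha^*$ is a sum of independent Bernoulli variables, with mean at least $\mu_{u'}-C$ and variance at least $b/4$. The Berry--Esseen theorem applies as before. This proves the claim.

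The variables attached to the edges between two blocks affect only those two blocks. So by \eqref{tail} there are at least $cN$ good pairs of each type, outside an event of probability $C\sqrt b\exp(-cN)$.

\emph{Stage 3.} For a good pair of type $j$ and each $k\in I_j\cup I_{j+1}$, the event $\{D(u)=k,\ D(u')>b\}$ has conditional probability at least $c/(j+1)$. As $\mathcal H_j$ has bounded degrees, we can define a label which equals each edge $kk'$ of $\mathcal H_j$ with probability $c/(j+1)$, and given which $D(u)$ is uniform on $\{k,k'\}$ and $D(u')>b$. In all other cases, and for all other blocks, reveal the degrees. A pair labelled $kk'$ contributes a known vector plus a $\Bin(1,\frac12)$ multiple of $\chi(k)-\chi(k')$. Applying \eqref{tail} to each of the at most $Cp$ relevant labels gives the required bound on $\pi$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{power}}]
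Here constants depend on $\gamma$, and we may take $n$ large. We have $\sum_uy_u\le Cn$ and $\max_uy_u=o(n)$, and at least half of the $y_u$ lie in $[1,2]$. So $h(y)=\sum_u\min\{yy_u/n,\frac12\}$ has slope between $\frac12$ and $C$ on $[0,n/4]$. Moreover $\mu_v=h(y_v)+O(1)$ and $\mu_v\asymp y_v$. For $y\ge1$, exactly $\lfloor ny^{1-\gamma}\rfloor$ vertices have $y_v\ge y$.

These facts give (A1)--(A3) for $a=0$, $b=m\le n^{1/(\gamma+1)}$ and $N=cnm^{1/2-\gamma}$. The upper bound follows from Theorem \ref{runs}. Bounded $m$ is covered by monotonicity, and for $m>n^{1/(\gamma+1)}$ the bound is trivial.

For the second assertion we may decrease $m$, so that $\Lambda=nm^{-\gamma}$ satisfies $\sqrt m\le\Lambda=o(m)$. For a vector $z$ put
\[
Y_k(z)=z_{k-1}-2z_k+z_{k+1},\qquad T(z)=\sum_k\sin\big(Y_k(z)/\sqrt\Lambda\big),
\]
where the sum runs over the multiples of $3$ in $[m/2+1,m-1]$. We show that $T(\W)\ge cm/\sqrt\Lambda$ with probability tending to one, whereas $T([Z])=o(m/\sqrt\Lambda)$ in probability. Note that $\sqrt m=o(m/\sqrt\Lambda)$.

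\emph{The graph.} Let $S=\{v:m/4\le\mu_v\le2m\}$. By Chernoff's bound, the other vertices have probability at most $\exp(-cm)$ of a degree in $[m/2-1,m+1]$, and can be ignored. Within $[m/4,2m]$, an interval of length $1$ contains at most $C\Lambda$ of the $\mu_v$, and one of length $\sqrt m$ contains at least $c\Lambda\sqrt m$.

A vertex of $S$ has on average $O(m^{3-\gamma})$ neighbours in $S$. Condition on the edges within $S$; the degrees in $S$ are then independent. By Bernstein's inequality, with probability tending to one, their conditional means are all within $\sqrt m$ of $\mu_v$. Their conditional variances are of order $m$. Fourier inversion and two integrations by parts show that their probability functions $q_v$ satisfy
\begin{equation}\label{local}
|\Delta^rq_v(k)|\le\frac{Cm^{-(r+1)/2}}{1+(k-\mu_v)^2/m},\qquad r=0,1,2.
\end{equation}
Put $\lambda_k'=\sum_{v\in S}q_v(k)$. By \eqref{local} and the local limit theorem, uniformly on $[m/2,m]$ we have $\lambda'_k\asymp\Lambda$ and $\Delta^2\lambda'_k=O(\Lambda/m)=o(1)$.

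Now $Y_k(\W)$ is a sum of independent variables with values in $\{0,1,-2\}$, each nonzero with probability $O(m^{-1/2})$. Its first three cumulants are $o(1)$, $6\lambda_k'+o(\Lambda)$ and $-6\lambda_k'+o(\Lambda)$. Expanding to third order, with remainder $O(1/\Lambda)$, we see that $\log\E\exp(iY_k(\W)/\sqrt\Lambda)$ has bounded real part and imaginary part $(1+o(1))\lambda_k'\Lambda^{-3/2}$. So $T(\W)$ has conditional mean at least $cm/\sqrt\Lambda$. Changing one degree changes $T$ by at most $4/\sqrt\Lambda$. By the Efron--Stein inequality, the conditional variance is at most $C|S|/\Lambda\le Cm$. This proves the statement about $T(\W)$.

\emph{The rounded normal vector.} The bound \eqref{local} also holds without conditioning, and with one edge omitted. Thus $\lambda_k\asymp\Lambda$ and $\E Y_k(Z)=o(1)$. By \eqref{hoeffding} and \eqref{local}, for $k,l\in[m/2,m]$,
\[
|\Sigma_{kl}-\lambda_k\mathbf 1(k=l)|\le C\max_{i\in\{k,l\}}\sum_{v\in S}\frac{m^{-1}+\mu_vm^{-2}}{1+(i-\mu_v)^2/m}+o(1)=o(\Lambda).
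\]
By \eqref{decomp}, $\Sigma\preceq2\sum_v\Cov\chi(D(v))\preceq2\operatorname{diag}(\lambda_k)$. The Gaussian Poincar\'e inequality therefore gives $\Var T(Z)\le Cm$. Also $|\E T(Z)|\le\sum_k|\E Y_k(Z)|/\sqrt\Lambda=o(m/\sqrt\Lambda)$. Finally,
\[
T([Z])-T(Z)=\frac1{\sqrt\Lambda}\sum_k\cos\Big(\frac{Y_k([Z])}{\sqrt\Lambda}\Big)\,Y_k([Z]-Z)+O\Big(\frac m\Lambda\Big).
\]
Two different summands involve six coordinates of $Z$, whose covariance matrix is at least $c\Lambda I$. Up to $O(\Lambda^{-1/2})$ in total variation, the rounding errors of these coordinates are uniform and independent of the rounded values. So the product of the two summands has mean $o(1)$, uniformly, and the sum is $o(m)$ in $L^2$. This completes the proof.
\end{proof}

\end{document}
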